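\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\In}{\operatorname{In}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title[Loops in Gromov boundaries that are invisible at infinity]{On loops in boundaries of hyperbolic groups that are invisible to the first \v{C}ech homotopy group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a closed aspherical smooth 4-manifold $M$ such that: (1) $\pi_1(M)$ is word hyperbolic; (2) the universal cover of $M$ is homeomorphic to $\mathbb{R}^4$, so that the Gromov boundary $Z$ of $\pi_1(M)$ has trivial first \v{C}ech homotopy group; (3) $Z$ is not simply connected, and its first singular homology group has the cardinality of the continuum; (4) $Z$ is not semilocally simply connected at any point; (5) $Z$ is not homotopically Hausdorff. Thus, although one-ended hyperbolic groups have locally connected boundaries, hyperbolic groups that are simply connected at infinity need not have locally simply connected boundaries. We also construct a torsion-free hyperbolic group, simply connected at infinity, such that the fundamental group of its boundary contains every finitely presented group.
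\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a locally complicated space $Z$ is usually approached through the canonical homomorphism $\Psi_Z:\pi_1(Z)\to\check{\pi}_1(Z)$ to the first \v{C}ech homotopy group, which is assembled from polyhedral approximations. Nothing is lost in this way if $Z$ is a one-dimensional metric space \cite{EK} or a planar set \cite{FZ}. In general $\Psi_Z$ has a kernel, as it does for Griffiths' one-point union of two cones \cite{Gr}. Brazas and Fischer \cite{BF} showed with their ``Hawaiian pants'' that a kernel can persist under all of the customary local conditions on small loops. Spaces like these are built for the purpose, and one would like to know whether the phenomenon occurs among the wild spaces that arise naturally. Prominent among those are the Gromov boundaries $\partial G$ of hyperbolic groups.

For a boundary, the target of $\Psi$ has a meaning of its own. Since $\partial G$ is a $Z$-set in the compactified Rips complex \cite{BM}, the group $\check{\pi}_1(\partial G)$ is the fundamental group at infinity of $G$ (see \cite{FG}). The homomorphism $\Psi_{\partial G}$ is known to be injective when $\partial G$ is one-dimensional or has a universal covering space \cite{CF,EK}, and when it is a tree of manifolds \cite{FG}.

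In degree zero, the behavior of $G$ at infinity controls both the paths and the local structure of $\partial G$. By the work of Bestvina--Mess, Bowditch and Swarup \cite{BM,Bo1,Sw}, the boundary of a one-ended hyperbolic group is path connected and locally path connected. Barrett \cite{Ba} carried the Bestvina--Mess half of this theorem over to degree one: for one-ended $G$, the space $\partial G$ is locally simply connected if and only if the complement of each of its points is simply connected. It is therefore natural to ask:
\vspace{5pt}

\noindent{\bf Question:} {\em Is $\pi_1(\partial G)\to\check{\pi}_1(\partial G)$ injective for every hyperbolic group $G$? If $G$ is simply connected at infinity, is $\partial G$ simply connected, or locally simply connected? Is this true at least when $G$ is the fundamental group of a closed manifold covered by Euclidean space?}
\vspace{5pt}

We show that the answer to each part is no.

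There is a closed smooth 4-manifold, with hyperbolic fundamental group and with universal cover homeomorphic to $\mathbb{R}^4$, whose Gromov boundary has uncountable first singular homology (Theorem~\ref{main}). This boundary is nowhere semilocally simply connected and has none of the local properties compared in \cite{BF} (Theorem~\ref{local} and Remark~\ref{none}). Dimension four is the lowest possible. Without the manifold requirement, the loss of information can be extreme: there is a hyperbolic group with $\check{\pi}_1(\partial G)=1$ for which $\pi_1(\partial G)$ contains every finitely presented group (Theorem~\ref{universal}).

We are not aware of any earlier hyperbolic group for which $\Psi_{\partial G}$ was known to have a kernel. The closest examples are those of Davis and Januszkiewicz \cite{DJ} (see also \cite{CD}). In dimensions $n\geqslant 5$ they found negatively curved manifolds covered by $\mathbb{R}^n$ whose boundaries are not manifolds.

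Our groups come from Davis' reflection trick \cite{D1}, applied with the flag-no-square triangulations of Przytycki and \'{S}wi\k{a}tkowski \cite{PS}. This combination was used for other purposes in \cite{DJL,DHHRS}. Section~\ref{group} associates a hyperbolic group $G$ with an infinite cyclic cover $L$ of a finite complex. Section~\ref{infinity} shows that $G$ is simply connected at infinity if $\pi_1(L)$ is normally generated by loops near the ends of $L$. Section~\ref{boundary} shows that $\pi_1(\partial G)$ retracts onto the fundamental group of the two-point compactification $\Lb$ of $L$. The problem is thereby reduced to a space with only two wild points. Sections~\ref{manifold}--\ref{HH} solve it with a slice link, and Section~\ref{kernel} with a Baumslag--Solitar relation.

\section{The reflection group $G$}\label{group}

We identify simplices with their vertex sets, and simply connected spaces are understood to be nonempty and path connected. A simplicial complex is {\em flag-no-square} if it is flag and each cycle of length four has a diagonal.

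Let $L$ be a simplicial complex with vertex set $S$. For $s\in S$, let $L_s$ be the closed star of $s$ in the barycentric subdivision. For $x\in L$, the set $S(x)=\{s\mid x\in L_s\}$ consists of the vertices at which $x$ has its largest barycentric coordinate, so it is a simplex. For $R\subseteq S$, put $L^R=\bigcup_{s\in R}L_s$. If $\sigma$ is a simplex, then $L^\sigma$ is a regular neighborhood of $\sigma$. It is contractible, and its frontier is $\partial L^\sigma=L^\sigma\cap L^{S\setminus\sigma}$.

\begin{definition}
A finite connected 3-dimensional simplicial complex $A$ is {\em admissible} if it is flag-no-square and $\partial A^\sigma$ is simply connected for every simplex $\sigma$.
\end{definition}

\begin{remark}\label{subdivide}
Every 3-dimensional simplicial complex has a flag-no-square subdivision \cite[Proposition~2.13]{PS}. It is obtained by subdividing all tetrahedra according to one pattern, in which the faces of the tetrahedron are full subcomplexes \cite[\S2]{PS}. If $A$ is a closed 3-manifold, then each $\partial A^\sigma$ is a 2-sphere. Hence every closed connected 3-manifold has an admissible triangulation.
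\end{remark}

Through the end of Section~\ref{boundary}, we fix an admissible complex $A$ and a connected infinite cyclic cover $L\to A$, with vertex set $S$ and deck group $\langle t\rangle$. Closed stars in $A$ lift isomorphically, so $L$ is flag. A 4-cycle in $L$ projects to a 4-cycle in $A$, and a triangle cut off by a diagonal lifts to $L$. So $L$ is flag-no-square. The contractible sets $A^\sigma$ lift as well, so every $\partial L^\sigma$ is simply connected.

Let $W$ be the right-angled Coxeter group generated by $S$, in which two generators commute when they are adjacent in $L$. The action of $t$ on $S$ defines
\[G=W\rtimes\langle t\rangle.\]
Write $|w|$ for word length in $W$ and $W_R$ for the subgroup generated by $R\subseteq S$. Put $\In(w)=\{s\in S\mid |ws|<|w|\}$. We refer to \cite{D2} for standard facts about $W$. Those that we use involve finitely many generators at a time, so it does not matter that $S$ is infinite. In particular, $\In(w)$ is a simplex for $w\neq1$, and if $u$ is the product of the vertices of a simplex $\tau$, then
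\begin{equation}\label{length}
|wu|=|w|-|\tau\cap\In(w)|+|\tau\setminus\In(w)|.
\end{equation}
Call $T\subseteq W$ a {\em lower set} if $ws\in T$ whenever $w\in T$ and $s\in\In(w)$. Every finite subset of $W$ lies in a finite lower set.

Suppose $Y$ is a CW complex that contains the barycentric subdivision of $L$ as a subcomplex, and that the action of $\langle t\rangle$ extends to a free cellular action on $Y$ with finitely many orbits of cells. Put $S(y)=\emptyset$ for $y\notin L$, and define
\[U(Y)=(W\times Y)/\sim,\qquad (w,y)\sim(w',y)\iff w^{-1}w'\in W_{S(y)}.\]
We write $wy$ for the class of $(w,y)$ and call $wY$ a {\em chamber} of length $|w|$. The chambers containing $wy$ are those indexed by $wW_{S(y)}$. The complex $U(Y)$ is locally finite, and $G$ acts on it properly and cocompactly.

If a finite lower set is listed in order of length, then by (\ref{length}) each chamber $wY$ with $w\neq1$ meets the union of its predecessors in the contractible set $wL^{\In(w)}$. So $U(Y)$ is contractible whenever $Y$ is, as in \cite{D1}.

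\begin{proposition}\label{hyperbolic}
$G$ is hyperbolic and has a torsion-free subgroup $G_0$ of finite index.
\end{proposition}

\begin{proof}
The group $G$ acts on the Cayley graph $\mathcal C$ of $(W,S)$ with finitely many orbits of edges. Edge stabilizers have order two, and the vertex stabilizers are the conjugates of $\langle t\rangle$. We show that $\mathcal C$ is hyperbolic, and that it is {\em fine}: each edge lies in only finitely many embedded cycles of a given length. Then $G$ is hyperbolic relative to $\langle t\rangle$ \cite[Definition~2]{Bo2}, and a group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic \cite[Corollary~2.41]{Os}.

Let $R\subseteq S$ be the set of labels on an embedded cycle of length $n$ through the edge $\{1,s\}$. If $R$ spanned a disconnected subgraph of $L$, then $W_R$ would split accordingly as a free product. But an embedded cycle in the Cayley graph of a free product uses only one factor. So $R$ lies within distance $n$ of $s$ in the locally finite complex $L$. Hence $\mathcal C$ is fine.

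The graph $\mathcal C$ is the 1-skeleton of a CAT(0) cube complex of dimension four, whose hyperplanes correspond to the reflections of $W$. Take two edge geodesics from $u$ to $v$, and vertices $x$ and $x'$ on them at the same distance from $u$. The hyperplanes separating $x$ from $x'$ form two families of equal size. Those in the first separate $\{u,x'\}$ from $\{x,v\}$, and those in the second separate $\{u,x\}$ from $\{x',v\}$. Each member of the first family crosses each member of the second. If $d(x,x')>8$, then each family contains two disjoint hyperplanes. The corresponding reflections generate two commuting infinite dihedral groups, so $\mathbb{Z}^2\leqslant W_R$ for some finite $R$. This contradicts Moussong's theorem that finite flag-no-square complexes define hyperbolic Coxeter groups \cite[Corollary~12.6.3]{D2}. So geodesic bigons are uniformly thin. Comparing each side of a geodesic triangle with a geodesic through the median of its vertices shows that triangles are uniformly slim.

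Finally, let $G_0$ be the kernel of the homomorphism $G\to(\mathbb{Z}/2)^{A^{(0)}}$ that kills $t$ and sends $s\in S$ to the basis vector of its image in $A$. Every torsion element of $G$ is conjugate into some $W_\sigma$ with $\sigma$ a simplex, and the homomorphism is injective on $W_\sigma$.
\end{proof}

\section{Simple connectivity at infinity}\label{infinity}

\begin{definition}[Simply connected at infinity]
A one-ended locally finite complex $U$ is {\em simply connected at infinity} if for every compact $C\subseteq U$ there is a compact $C'\supseteq C$ such that all loops in $U\setminus C'$ contract in $U\setminus C$. A group has this property if some (equivalently, every) simply connected complex on which it acts properly and cocompactly does.
\end{definition}

\begin{remark}\label{cech}
If a hyperbolic group is simply connected at infinity, then its boundary is path connected, is locally path connected, and has trivial first \v{C}ech homotopy group. This follows from the results quoted in the introduction.
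\end{remark}

Choose a finite connected subcomplex $B\subseteq L$ that meets $tB$ and whose translates cover $L$. The subcomplexes
\[E_k^+=\bigcup_{i\geqslant k}t^iB\qquad\text{and}\qquad E_k^-=\bigcup_{i\leqslant -k}t^iB\]
are connected neighborhoods of the two ends of $L$. The following criterion is modelled on that of Davis and Meier for finite nerves \cite{DM}.

\begin{theorem}\label{sci}
Suppose that, for every compact $C\subseteq L$, the group $\pi_1(L)$ is normally generated by loops in $L\setminus C$. Then $G$ is simply connected at infinity.
\end{theorem}

\begin{proof}
We use the following consequence of van Kampen's theorem twice:
\begin{itemize}
\item[($*$)] If a simply connected CW complex is the union of two subcomplexes with simply connected intersection, then both subcomplexes are simply connected.
\end{itemize}

Let $t$ act on $\mathbb{R}$ by unit translation, and let $Y$ be the mapping cylinder of an equivariant cellular map $h:L\to\mathbb{R}$. Then $Y$ is contractible, and so is $U=U(Y)$. Let $Y_k^\pm\subseteq Y$ be the mapping cylinder of $h$, regarded as a map from $E_k^\pm$ to the smallest subcomplex of $\mathbb{R}$ containing $h(E_k^\pm)$. This subcomplex is a ray, so $Y_k^\pm$ is contractible. For large $k$, the sets $Y_k^+$ and $Y_k^-$ are disjoint; let $Y_k$ be their union. As $Y_k^\pm\cap L=E_k^\pm$ is connected, the hypothesis implies that $L\cup Y_k$ is simply connected.

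Let $C\subseteq U$ be compact. Choose a finite lower set $\{w_1,\dots,w_r\}$, listed in order of length, that includes the indices of all chambers meeting $C$. Put $T_i=\{w_1,\dots,w_i\}$ and $\sigma_i=\In(w_i)$. Take $k$ so large that $Y_k$ misses every $L^{\sigma_i}$ and misses the image of $C$ under the map $wy\mapsto y$. For $0\leqslant i\leqslant r$, define
\[O_i=\bigcup_{w\notin T_i}wY\;\cup\bigcup_{w\in T_i}wY_k.\]
The set $O_r$ misses $C$, and its complement has compact closure. So it suffices to prove that every $O_i$ is simply connected. This holds for $O_0=U$.

We have $O_{i-1}=O_i\cup w_iY$. By (\ref{length}), $w_iW_{S(y)}\subseteq T_i$ if and only if $S(y)\subseteq\sigma_i$. Therefore
\[O_i\cap w_iY=w_i\big(L^{S\setminus\sigma_i}\cup Y_k\big).\]
For $i=1$, this is $L\cup Y_k$. For $i>1$, the subcomplexes $L^{S\setminus\sigma_i}\cup Y_k$ and $L^{\sigma_i}$ have union $L\cup Y_k$ and intersection $\partial L^{\sigma_i}$, so ($*$) applies to them. In either case $O_i\cap w_iY$ is simply connected. By ($*$) again, if $O_{i-1}$ is simply connected, then so is $O_i$.
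\end{proof}

\section{A retract of the fundamental group of $\partial G$}\label{boundary}

Give the connected simplicial complex $X=U(L)$ its standard path metric $d$, and fix $o\in L$. The group $G$ acts geometrically on $X$, so $X$ is hyperbolic, with compactification $\Xb=X\cup\partial G$. Put $z^\pm=\lim_{n\to\pm\infty}t^no$. The closure of the chamber $L$ in $\Xb$ is its end compactification
\[\Lb=L\cup\{z^+,z^-\}.\]
We write $L^\pm=L\cup\{z^\pm\}$ and $\Lb^{(2)}=L^{(2)}\cup\{z^+,z^-\}$.

For small $\epsilon>0$, the space $\Xb$ is the completion of $X$ in the length metric $d_\epsilon$ obtained by weighting arc length with $e^{-\epsilon d(o,\cdot)}$ \cite[Chapter~4]{BHK}. Recall also that an element of infinite order in $G$ fixes exactly two points of $\Xb$. Its positive powers converge to one of them, uniformly on compact sets that miss the other.

\begin{lemma}\label{rho}
There is a map $\rho:\Xb\to\Lb$ whose restriction to $\Lb$ is homotopic to the identity relative to $\{z^+,z^-\}$.
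\end{lemma}

\begin{proof}
For $s\in S$, let $H_s$ be the union of the chambers $wL$ with $|sw|<|w|$, and let $H_s'$ be the union of the other chambers. A point of $H_s\cap H_s'$ lies in two adjacent chambers that are exchanged by $s$, so it is fixed by $s$. In particular, $H_s\cap L=L_s$. The sets $H_s$ cover $X$, and $tH_s=H_{t(s)}$.

Let bars denote closures in $\Xb$. Suppose that $x_n\in H_s$ and $x_n'\in H_s'$ both converge to $\xi\in\partial G$. Geodesics from $x_n$ to $x_n'$ meet $H_s\cap H_s'$ and converge to $\xi$. Hence $s$ fixes $\Hb_s\cap\overline{H_s'}$ pointwise.

Let $s$ and $u$ be distinct nonadjacent vertices. No set $\In(w^{-1})$ contains both, so $H_u\subseteq H_s'$ and $H_s\subseteq H_u'$. A point of $\Hb_s\cap\Hb_u$ would therefore be fixed by both $s$ and $u$. However, $su$ has infinite order, and $s$ exchanges its two fixed points because it conjugates $su$ to its inverse. Thus
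\begin{equation}\label{disjoint}
\Hb_s\cap\Hb_u=\emptyset.
\end{equation}
Taking $u=t^n(s)$ with $n$ large, we see that $z^\pm\notin\Hb_s$. Consequently $t^n\Hb_s\to z^\pm$ as $n\to\pm\infty$. Since $S$ consists of finitely many $t$-orbits, the sets $\Hb_s$ form a locally finite cover of $\Xb\setminus\{z^+,z^-\}$.

Let $C_s$ be the union of $\{z^+,z^-\}$, the complement in $L$ of the open star of $s$, and all $\Hb_u$ with $u$ neither equal nor adjacent to $s$. This set is compact and misses $\Hb_s$. Put
\[f_s(x)=\max\big\{0,\ \tfrac12 d_\epsilon(\Hb_s,C_s)-d_\epsilon(x,\Hb_s)\big\}.\]
The support of $f_s$ misses $z^\pm$, and the support of $f_{t^n(s)}$ converges to $z^\pm$ as $n\to\pm\infty$. The vertices $s$ with $f_s(x)>0$ are pairwise adjacent, so they span a simplex. Hence
\[\rho(x)=\frac{\sum_s f_s(x)\,s}{\sum_s f_s(x)}\quad(x\neq z^\pm),\qquad\rho(z^\pm)=z^\pm\]
defines a continuous map $\Xb\to\Lb$. For $x\in L$, the point $\rho(x)$ lies in the smallest simplex containing $x$. Since simplices shrink as they approach $z^\pm$, the straight-line homotopy extends over $\Lb$.
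\end{proof}

Next we push the 2-skeleton of $L$ out to infinity in bounded steps, in the spirit of \cite{BM,Ba}.

\begin{lemma}\label{push}
The inclusion $\Lb^{(2)}\hookrightarrow\Xb$ is homotopic, relative to $\{z^+,z^-\}$, to a map $j:\Lb^{(2)}\to\partial G$.
\end{lemma}

\begin{proof}
For $m\geqslant1$, let $\Sigma_m$ be the set of points of $X$ that lie both in a chamber of length less than $m$ and in a chamber of length at least $m$. Then $\Sigma_1=L$. Equation~(\ref{length}) gives
\[\Sigma_m=\bigcup_{|w|=m}wL^{\In(w)}\qquad\text{and}\qquad wL^{\In(w)}\cap\Sigma_{m+1}=w\,\partial L^{\In(w)}\quad(|w|=m).\]
If $S(x)\subseteq\In(w)$, then $w$ is the unique longest element of $wW_{S(x)}$. So distinct pieces $wL^{\In(w)}$ of $\Sigma_m$ meet only within $\Sigma_{m+1}$.

Each pair $(L^\sigma,\partial L^\sigma)$ is 2-connected. So the 2-skeleton of $L^\sigma$ can be deformed within $L^\sigma$ into the 2-skeleton of $\partial L^\sigma$, keeping the latter fixed. These deformations combine to move $\Sigma_m^{(2)}$ into $\Sigma_{m+1}^{(2)}$, with each track confined to one piece. Performing them in succession gives a map $\Phi:L^{(2)}\times[1,\infty)\to X$ such that $\Phi(x,1)=x$ and $\Phi(\{x\}\times[m,m+1])$ lies in one piece of $\Sigma_m$.

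Generate $G$ by $t$ and representatives of the $t$-orbits in $S$. The word length of $wt^n$ is then at least $|w|$. Every point of $wL$ lies within a bounded distance of some $wt^no$. Hence there are constants $c,C>0$ with $d(o,\Sigma_m)\geqslant cm-C$, and we may assume that all pieces have intrinsic diameter at most $C$. The $d_\epsilon$-diameter of $\Phi(\{x\}\times[m,m+1])$ is then at most
\[C\exp\big(-\epsilon\max\{cm-C,\ d(o,x)-Cm\}\big).\]
These bounds are summable in $m$, uniformly in $x$. So $\Phi(\cdot,\tau)$ converges uniformly, as $\tau\to\infty$, to a map into $\partial G$. By dominated convergence, the sum of the bounds tends to $0$ as $d(o,x)\to\infty$. Therefore $\Phi$ extends to a continuous map $\Lb^{(2)}\times[1,\infty]\to\Xb$ that is stationary at $z^\pm$.
\end{proof}

\begin{theorem}\label{retract}
The inclusion $\Lb^{(2)}\hookrightarrow\Lb$ induces an isomorphism of fundamental groups, and this isomorphism factors as
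\[\pi_1(\Lb^{(2)},z^-)\stackrel{j_\#}{\longrightarrow}\pi_1(\partial G,z^-)\stackrel{\rho_\#}{\longrightarrow}\pi_1(\Lb,z^-).\]
In particular, $\pi_1(\Lb)$ embeds in $\pi_1(\partial G,z^-)$ as a retract, and $H_1(\Lb)$ embeds in $H_1(\partial G)$.
\end{theorem}

\begin{proof}
A map from an interval or a square to $\Lb$ can be pushed off an interior point of a 3-simplex and then radially onto its boundary. The 3-simplices form a null sequence accumulating only at $z^\pm$, so this can be done in all of them at once. This proves the first assertion. The factorization follows from Lemmas~\ref{rho} and~\ref{push}, and the last assertion follows by abelianizing.
\end{proof}

\begin{remark}\label{extend}
Let $E\subseteq L$ be a connected subcomplex such that $E\cup\{z^+\}$ is a neighborhood of $z^+$ in $L^+$. The quotient map $L\to L/E$ extends continuously over $L^+$. So a homomorphism on $\pi_1(L)$ that kills all loops in $E$ extends to a homomorphism on $\pi_1(L^+)$ that kills all loops in $E\cup\{z^+\}$. The same holds at $z^-$.
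\end{remark}

\section{The 4-manifold $M$}\label{manifold}

Let $J$ be a nontrivial smoothly slice knot, such as the square knot, with exterior $K$. Form the untwisted Bing double of $J$, and tie a further copy of $J$ locally into its second component. Call the resulting link $\ell_1\cup\ell_2\subseteq S^3$. It bounds two disjoint smooth disks in $B^4$, so its linking number is zero, and $\ell_1$ is unknotted. Let $N$ be its exterior, with boundary tori $\partial_1N$ and $\partial_2N$. Let $\mu_i,\lambda_i\subseteq\partial_iN$ be the meridians and preferred longitudes.

\begin{lemma}\label{link}
The group $\pi_1(\partial_iN)$ injects into $\pi_1(N)$ as a proper subgroup, for $i=1,2$. There is an epimorphism $\theta:\pi_1(N)\to\pi_1(K)$ that kills $\pi_1(\partial_1N)$ and maps $\pi_1(\partial_2N)$ isomorphically onto a proper subgroup.
\end{lemma}

\begin{proof}
The exterior $N'$ of the Bing double is the union of $K$ and the exterior of the Borromean rings along a torus. Both have $\pi_1$-injective boundary tori, so $N'$ does too. Tying in the local knot gives $\pi_1(N)=\pi_1(N')*_{\langle\mu_2\rangle}\pi_1(K)$. Hence $\pi_1(\partial_1N)$ injects.

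Let $\theta$ be the identity on the factor $\pi_1(K)$. On $\pi_1(N')$, let it send a loop to $\mu_2^n$, where $n$ is the linking number of the loop with the second component. Then $\theta$ kills $\mu_1$ and $\lambda_1$. It sends $\mu_2$ and $\lambda_2$ to the meridian and longitude of $J$, which generate a copy of $\mathbb{Z}^2$. This subgroup is proper because $H_1(K)=\mathbb{Z}$. Finally, each $\pi_1(\partial_iN)$ has cyclic image in $H_1(N)=\mathbb{Z}^2$, so it is proper in $\pi_1(N)$.
\end{proof}

Let $\nu_i=D_i\times D^2$ be disjoint tubular neighborhoods of slice disks $D_1,D_2$ for the link, and let $\Omega$ be the closure of $B^4\setminus(\nu_1\cup\nu_2)$. Then $\partial\Omega$ is the union of $N$ and the two solid tori $D_i\times S^1$, in which $\lambda_i$ bounds a disk.

Take a second 4-ball $B'$ with a Hopf link in its boundary. Glue the two solid tori to disjoint tubular neighborhoods of the components of the Hopf link, sending $\lambda_i$ to a meridian and $\mu_i$ to a preferred longitude. The result is a compact smooth 4-manifold $V=\Omega\cup B'$, and
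\[V\simeq V/B'=B^4/(\nu_1\cup\nu_2)\simeq S^1.\]
The exterior of the Hopf link is a thickened torus. So $\partial V$ is obtained from $N$ by identifying $\partial_2N$ with $\partial_1N$ in such a way that
\begin{equation}\label{glue}
\mu_2=\lambda_1^{\pm1}\qquad\text{and}\qquad\lambda_2=\mu_1^{\pm1}.
\end{equation}

Through the end of Section~\ref{HH}, let $A$ be an admissible triangulation of $\partial V$ (Remark~\ref{subdivide}), and let $L$ be the boundary of the universal cover $\widetilde V$. Thus $L=\bigcup_{i\in\mathbb{Z}}N_i$ is a chain of copies of $N$, with $tN_i=N_{i+1}$. They are joined according to (\ref{glue}) along the tori
\[F_i=\partial_2N_{i-1}=\partial_1N_i.\]
Put $L_{\leqslant k}=\bigcup_{i\leqslant k}N_i$, and define $L_{\geqslant k}$ similarly.

\begin{lemma}\label{pants}
For every $k$, the group $\pi_1(L)$ is normally generated by loops in $L_{\geqslant k}$. Every loop in $L$ is null-homotopic in $L^+$.
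\end{lemma}

\begin{proof}
Killing $\mu_2$ in $\pi_1(N)$ yields the group $\mathbb{Z}$ of the unknot $\ell_1$. In it $\lambda_2$ is trivial, as the linking number is zero. So, by (\ref{glue}), killing the meridians $\mu_2$ of all the $N_i$ kills their meridians $\mu_1$ as well. Link groups are normally generated by meridians. Hence the meridians $\mu_2$ normally generate $\pi_1(L)$, and it is enough to consider them.

A disk spanning $\ell_1$ and transverse to $\ell_2$ gives a map from a disk with holes to $N$. It sends the outer boundary to $\lambda_1$ and each inner boundary to $\mu_2^{\pm1}$. By (\ref{glue}), the meridian $\mu_2$ of $N_i$ is the outer boundary of such a surface in $N_{i+1}$. Fill the holes with copies of the surface in $N_{i+2}$, fill their holes with copies in $N_{i+3}$, and so on. The finite stages prove the first assertion. Using all stages, and sending the remaining points of the disk to $z^+$, we get a null-homotopy in $L^+$. It is continuous because the holes of the $k$th stage are mapped into $L_{\geqslant i+k}\cup\{z^+\}$.
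\end{proof}

\begin{proposition}\label{R4}
$M=U(\widetilde V)/G_0$ is a closed smooth 4-manifold with hyperbolic fundamental group $G_0$. Its universal cover is homeomorphic to $\mathbb{R}^4$.
\end{proposition}

\begin{proof}
The sets $L_s$ are the dual 3-cells of a triangulation of $\partial\widetilde V$, so $U(\widetilde V)$ is a PL 4-manifold without boundary \cite{D1}, \cite[\S11.1]{D2}. It is contractible because $\widetilde V$ is. The torsion-free hyperbolic group $G_0$ acts on it freely, properly and cocompactly. So $M$ is a closed PL 4-manifold, and hence is smoothable. By Lemma~\ref{pants} and Theorem~\ref{sci}, $U(\widetilde V)$ is simply connected at infinity. A contractible open 4-manifold with this property is homeomorphic to $\mathbb{R}^4$ \cite[Corollary~1.2]{Fr}.
\end{proof}

\begin{remark}
The tower of punctured disks in Lemma~\ref{pants} plays the role of the Hawaiian pants of \cite{BF}: it expresses loops as products of conjugates of arbitrarily small loops. Here the tower converges to $z^+$, and the local knot in $\ell_2$ obstructs anything similar at $z^-$. The device of tying a knot into each stage of a Whitehead-type construction is familiar from the open 3-manifold of Kister and McMillan \cite{KM}; see also \cite{Gu}.
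\end{remark}

\section{Essential loops that vanish in the first \v{C}ech homotopy group}\label{essential}

All loops of $L$ die in $\Lb$, so we turn to infinite concatenations at $z^-$. We detect them with a counting quasimorphism of the kind used by Brooks \cite{Br} and, for amalgams, by Fujiwara \cite{Fu}.

Fix a $t$-invariant line in $L$ that crosses each $F_i$ once. We use it for all changes of base point, including changes to $z^-$.

\begin{lemma}\label{quasi}
There are a function $\varphi:\pi_1(L^-,z^-)\to\mathbb{Z}$ and a loop $\alpha$ in $L_{\leqslant3}\cup\{z^-\}$, based at $z^-$, such that:
\begin{itemize}
\item[(a)] $\varphi(x^{-1})=-\varphi(x)$ and $|\varphi(xy)-\varphi(x)-\varphi(y)|\leqslant12$ for all $x,y$;
\item[(b)] $\varphi(xy)=\varphi(x)$ if $y$ is represented in $L_{\leqslant-1}\cup\{z^-\}$;
\item[(c)] $\varphi$ vanishes on the image of $\pi_1(L_{\geqslant3})$;
\item[(d)] $\varphi(\alpha^n)=n$ for all $n\geqslant0$.
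\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{link} we can form the amalgamated product
\[\Pi=\pi_1(K)*_{\pi_1(F_1)}\pi_1(N_1)*_{\pi_1(F_2)}\pi_1(N_2)*_{\pi_1(F_3)}\pi_1(L_{\geqslant3}),\]
where $\pi_1(F_1)=\pi_1(\partial_2N_0)$ is embedded in $\pi_1(K)$ by $\theta$. Map $\pi_1(L)$ to $\Pi$ trivially on $\pi_1(L_{\leqslant-1})$, by $\theta$ on $\pi_1(N_0)$, and by inclusion on $\pi_1(L_{\geqslant1})$. By Remark~\ref{extend}, this extends to a homomorphism $\Theta:\pi_1(L^-,z^-)\to\Pi$ that kills all loops in $L_{\leqslant-1}\cup\{z^-\}$.

In the Bass--Serre tree of $\Pi$, let $v_0,v_1,v_2,v_3$ be the vertices stabilized by the four factors, in order. Label each vertex in the orbit of $v_i$ with the digit $i$. For $x\in\pi_1(L^-,z^-)$, read the labels along the geodesic from $v_0$ to $\Theta(x)v_0$. Let $\varphi(x)$ be the number of occurrences of the block $010121$ in this string, minus the number of occurrences of its reverse $121010$.

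Property (b) and the first half of (a) are immediate. For the second half, consider the tripod spanned by $v_0$, $\Theta(x)v_0$ and $\Theta(xy)v_0$. Blocks contained in one leg cancel. Each of the three sides has at most four blocks with the center of the tripod in their interior. This gives the bound $12$.

If $\Theta(x)$ fixes $v_3$, then the string rises from $0$ to some digit and descends again. This gives (c).

For $i=1,2,3$, choose $a_i\in\pi_1(N_i)\setminus\pi_1(F_i)$. Choose $a_0\in\pi_1(N_0)$ with $\theta(a_0)\notin\theta(\pi_1(F_1))$. Let $\alpha$ represent $a_1a_0a_2a_0a_3a_0$. For $i\geqslant1$, the element $\Theta(a_i)$ fixes $v_i$ and moves $v_{i-1}$, while $\Theta(a_0)$ fixes $v_0$ and moves $v_1$. So the path from $v_0$ to $\Theta(\alpha^n)v_0$ spelled by this word does not backtrack. Its string of labels is $(010121012321)^n\,0$, which contains $010121$ exactly $n$ times and does not contain $121010$.
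\end{proof}

The translation $t$ acts on $L^-$ and fixes $z^-$. For $k\in\mathbb{N}=\{1,2,\dots\}$, put
\[\alpha_k=t^{-4k}\alpha\qquad\text{and}\qquad\varphi_k(x)=\varphi(t^{4k}x).\]
Given positive integers $n_k$ and a set $I\subseteq\mathbb{N}$, let $\omega_I$ be the concatenation of the loops $\alpha_k^{n_k}$ with $k\in I$, in increasing order. This is a loop in $L^-$ even for infinite $I$, since the $\alpha_k$ converge to $z^-$. We choose the exponents recursively:
\[n_k=2m_k+k,\qquad\text{where}\quad m_k=\max\big\{|\varphi_k(\omega_I)|\;\big|\;I\subseteq\{1,\dots,k-1\}\big\}.\]

\begin{lemma}\label{distinct}
If $\omega_I$ and $\omega_{I'}$ are homologous in $\Lb$, then $I$ and $I'$ differ by a finite set.
\end{lemma}

\begin{proof}
The open sets $L^-$ and $L^+$ cover $\Lb$ and intersect in $L$. By the Mayer--Vietoris sequence, the class of $\omega_I-\omega_{I'}$ in $H_1(L^-)$ comes from $H_1(L)$. So in $\pi_1(L^-,z^-)$ we have
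\[\omega_I=\omega_{I'}\,c\,[x_1,y_1]\cdots[x_g,y_g]\]
with $c$ in the image of $\pi_1(L)$. For large $k$, Lemma~\ref{quasi}(c) gives $\varphi_k(c)=0$, and then (a) gives
\[|\varphi_k(\omega_I)-\varphi_k(\omega_{I'})|\leqslant12(4g+1).\]

On the other hand, $t^{4k}\alpha_i$ lies in $L_{\leqslant-1}\cup\{z^-\}$ for $i>k$. By (b), $\varphi_k$ therefore ignores the entire tail of factors with index greater than $k$. If $k\in I\setminus I'$, then (a) and (d) give
\[\varphi_k(\omega_I)-\varphi_k(\omega_{I'})\geqslant(n_k-m_k-12)-m_k=k-12.\]
So $I\setminus I'$ is finite, and by symmetry so is $I'\setminus I$.
\end{proof}

\begin{theorem}\label{main}
There is a closed aspherical smooth 4-manifold $M$, with hyperbolic fundamental group and universal cover homeomorphic to $\mathbb{R}^4$, such that the Gromov boundary $Z$ of $\pi_1(M)$ satisfies
\[\check{\pi}_1(Z)=1\qquad\text{and}\qquad|H_1(Z;\mathbb{Z})|=2^{\aleph_0}.\]
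In particular, $Z$ is not simply connected and $\Psi_Z$ is not injective.
\end{theorem}

\begin{proof}
Take $M$ from Proposition~\ref{R4}, so that $Z=\partial G_0=\partial G$. We have $\check{\pi}_1(Z)=1$ by Remark~\ref{cech}. Lemma~\ref{distinct} provides $2^{\aleph_0}$ distinct classes in $H_1(\Lb)$, and this group embeds in $H_1(Z)$ by Theorem~\ref{retract}. A compact metric space has at most $2^{\aleph_0}$ loops.
\end{proof}

\begin{remark}
By \cite{Be}, $Z$ is a homology 3-manifold and compactifies the universal cover of $M$ as a $Z$-set. It therefore has the shape of $S^3$. There is no such example below dimension four: if a closed aspherical manifold of dimension at most three has hyperbolic fundamental group, then the boundary is a sphere \cite{BM}.
\end{remark}

\section{Small loops and the homotopically Hausdorff property}\label{HH}

\begin{definition}[Homotopically Hausdorff; see \cite{BF}]
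A space $Z$ is {\em homotopically Hausdorff} if, for each $z\in Z$, only the trivial element of $\pi_1(Z,z)$ has a representative in every neighborhood of $z$.
\end{definition}

\begin{theorem}\label{local}
The boundary $Z$ of Theorem~\ref{main} is not homotopically Hausdorff, and it is not semilocally simply connected at any point.
\end{theorem}

\begin{proof}
The loop $\omega_{\mathbb{N}}$ is essential in $\Lb$ by Lemma~\ref{distinct}. Each $\alpha_k$ is null-homotopic in $\Lb$ by Lemma~\ref{pants}. So the loops $\omega_{\{k,k+1,\dots\}}$, which converge to $z^-$, all represent the same nontrivial element of $\pi_1(\Lb,z^-)$.

Push these loops into $\Lb^{(2)}$ as in the proof of Theorem~\ref{retract}. They still converge to $z^-$, since points move only within simplices. By that theorem, their images under $j$ all represent one nontrivial element of $\pi_1(Z,z^-)$. This proves the first assertion.

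Every $G$-orbit in $Z$ is dense, so every nonempty open subset of $Z$ contains an essential loop. Since $Z$ is locally path connected (Remark~\ref{cech}), the second assertion follows.
\end{proof}

\begin{remark}\label{none}
Among the properties compared in \cite[Figure~1]{BF}, being homotopically Hausdorff is the weakest. Hence $Z$ is not strongly homotopically Hausdorff, homotopically path Hausdorff, or 1-UV$_0$. It lacks the discrete monodromy property, and it has no simply connected generalized covering space.
\end{remark}

\section{Finitely presented subgroups of the kernel}\label{kernel}

We now choose a different complex $A$. Its loops will die when both ends of $L$ are killed together, although they survive at each end separately.

There is a finitely presented group containing all finitely presented groups \cite{Hi}, and every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}. So we may fix a finitely presented perfect group $Q$ that contains all finitely presented groups. Define the finitely presented group
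\[\pi=\big\langle\,Q,\,y,\,b\ \big|\ [Q,\,yQy^{-1}]=1,\ \ by^3b^{-1}=y^2\,\big\rangle.\]
Let $\pi\to\mathbb{Z}$ send $b$ to $1$ and kill $Q$ and $y$. Put $Q_n=b^nQb^{-n}$ and $y_n=b^nyb^{-n}$. The kernel of this homomorphism has the presentation
\begin{equation}\label{presentation}
\big\langle\,Q_n,\,y_n\ (n\in\mathbb{Z})\ \big|\ [Q_n,\,y_nQ_ny_n^{-1}]=1,\ \ y_{n+1}^3=y_n^2\,\big\rangle.
\end{equation}

\begin{lemma}
There is an admissible complex $A$ with $\pi_1(A)\cong\pi$.
\end{lemma}

\begin{proof}
Take a triangulated closed PL 4-manifold $P$ with fundamental group $\pi$. Let $A$ be the subdivision of its 3-skeleton described in Remark~\ref{subdivide}. Extend this subdivision over each 4-simplex $e$ by coning.

Let $\sigma$ be a simplex of $A$. Then $\partial P^\sigma$ is a 3-sphere. The simplex $\sigma$ lies in an original tetrahedron, whose faces are full subcomplexes. So if $\sigma$ meets $e$, then $\sigma\cap e$ is a simplex in $\partial e$. The set $\partial P^\sigma\cap e$ is the frontier of a regular neighborhood of this simplex in $e$, and hence is a properly embedded 3-ball. Thus the sphere $\partial P^\sigma$ is obtained from $\partial A^\sigma$ by attaching 3-cells, and $\partial A^\sigma$ is simply connected.
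\end{proof}

Let $L$ be the cover of $A$ with fundamental group (\ref{presentation}), and let $t$ be the deck transformation that raises indices by one. Up to conjugacy, the generators of $Q_n$ and the element $y_n$ are represented by the $t^n$-translates of finitely many fixed loops.

Conversely, map $A^{(2)}$ to the presentation complex of $\pi$ so as to induce the chosen isomorphism, and lift this map equivariantly to the cyclic covers. This shows that, for some constant $r$, loops in $E_{k+r}^+$ are conjugate to words in generators of index at least $k$. Likewise, loops in $E_{k+r}^-$ are conjugate to words in generators of index at most $-k$.

\begin{lemma}\label{both}
$L$ satisfies the hypothesis of Theorem~\ref{sci}.
\end{lemma}

\begin{proof}
It suffices to show that, for each $k$, killing $Q_n$ and $y_n$ for all $|n|\geqslant k$ kills the group (\ref{presentation}). For every $n$ and every $m\geqslant0$, we have $y_n^{2^m}=y_{n+m}^{3^m}$ and $y_n^{3^m}=y_{n-m}^{2^m}$. For large $m$, both powers are trivial in the quotient, so $y_n$ is trivial there. The image of the perfect group $Q_n$ is then abelian, and hence trivial.
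\end{proof}

\begin{lemma}\label{each}
$Q$ embeds in $\pi_1(\Lb)$.
\end{lemma}

\begin{proof}
Let $I$ be an additive subgroup of $\mathbb{Z}[\frac16]$ with $1\notin I$. Define a homomorphism to a restricted wreath product,
\[\kappa_I:\pi_1(L)\longrightarrow Q\wr\big(\mathbb{Z}[\tfrac16]/I\big),\]
as follows. Send $y_n$ to $(2/3)^n+I$, send $Q_0$ identically to the copy of $Q$ at position $0$, and kill $Q_n$ for $n\neq0$. The relations (\ref{presentation}) are respected, because positions $0$ and $1$ are distinct. Write $\kappa$ for $\kappa_{\{0\}}$.

For $k\geqslant1$, put $I_k^+=2^k\mathbb{Z}[\frac13]$ and $I_k^-=3^k\mathbb{Z}[\frac12]$, and let $\kappa_k^\pm$ be the corresponding homomorphisms. Then $\kappa_k^+$ kills all generators of index at least $k$, and $\kappa_k^-$ kills all generators of index at most $-k$. By Remark~\ref{extend}, $\kappa_k^\pm$ extends over $\pi_1(L^\pm)$. Letting $k$ vary, we obtain homomorphisms
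\[\kappa^\pm:\pi_1(L^\pm)\longrightarrow\Lambda^\pm=\prod_{k}Q\wr\big(\mathbb{Z}[\tfrac16]/I_k^\pm\big)\Big/\bigoplus_{k}Q\wr\big(\mathbb{Z}[\tfrac16]/I_k^\pm\big).\]

Evaluating a fixed word $g\in\pi_1(L)$ involves only finitely many positions in $\mathbb{Z}[\frac16]$. Each of the two sequences $I_k^\pm$ is decreasing with trivial intersection, so these positions remain distinct modulo $I_k^\pm$ for large $k$. For such $k$, we have $\kappa_k^\pm(g)=1$ if and only if $\kappa(g)=1$. Hence the homomorphisms $\pi_1(L)\to\Lambda^+$ and $\pi_1(L)\to\Lambda^-$ both have kernel $\ker\kappa$. So $\Lambda=\pi_1(L)/\ker\kappa$ embeds in both $\Lambda^+$ and $\Lambda^-$.

By van Kampen's theorem for the open cover $\{L^+,L^-\}$, the maps $\kappa^\pm$ combine to a homomorphism $\pi_1(\Lb)\to\Lambda^+*_\Lambda\Lambda^-$. The composition
\[Q_0\longrightarrow\pi_1(L)\longrightarrow\pi_1(\Lb)\longrightarrow\Lambda^+*_\Lambda\Lambda^-\]
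is injective, because $Q_0\cong Q$ embeds in $\Lambda$ and $\Lambda$ embeds in the amalgam.
\end{proof}

\begin{theorem}\label{universal}
There is a torsion-free hyperbolic group $G_0$ that is simply connected at infinity and for which $\pi_1(\partial G_0)=\ker\Psi_{\partial G_0}$ contains every finitely presented group.
\end{theorem}

\begin{proof}
Let $G_0\leqslant G$ be the groups that Proposition~\ref{hyperbolic} provides for the present $L$. They are simply connected at infinity by Lemma~\ref{both} and Theorem~\ref{sci}. So $\check{\pi}_1(\partial G_0)=1$ by Remark~\ref{cech}. By Lemma~\ref{each} and Theorem~\ref{retract}, $Q$ embeds in $\pi_1(\partial G)=\pi_1(\partial G_0)$.
\end{proof}

\begin{remark}
Two questions are not settled here. We have not treated manifolds of dimension greater than four, where the triangulations of Remark~\ref{subdivide} are in general unavailable. We also do not know whether the boundary of a hyperbolic group can be simply connected without being locally simply connected.
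\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} B. Barrett, {\em Local simple connectedness of boundaries of hyperbolic groups}, arXiv:2004.11650.

\bibitem{BDM} G. Baumslag, E. Dyer and C. F. Miller III, {\em On the integral homology of finitely presented groups}, Topology 22 (1983), 27--46.

\bibitem{Be} M. Bestvina, {\em Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem{BM} M. Bestvina and G. Mess, {\em The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, {\em Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem{Bo1} B. H. Bowditch, {\em Connectedness properties of limit sets}, Trans. Amer. Math. Soc. 351 (1999), 3673--3686.

\bibitem{Bo2} B. H. Bowditch, {\em Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

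\bibitem{BF} J. Brazas and H. Fischer, {\em On the failure of the first \v{C}ech homotopy group to register geometrically relevant fundamental group elements}, Bull. Lond. Math. Soc. 52 (2020), 1072--1092.

\bibitem{Br} R. Brooks, {\em Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 53--63.

\bibitem{CD} R. Charney and M. W. Davis, {\em Strict hyperbolization}, Topology 34 (1995), 329--350.

\bibitem{CF} G. R. Conner and H. Fischer, {\em The fundamental group of a visual boundary versus the fundamental group at infinity}, Topology Appl. 129 (2003), 73--78.

\bibitem{D1} M. W. Davis, {\em Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983), 293--324.

\bibitem{D2} M. W. Davis, {\em The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

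\bibitem{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and N. Sunukjian, {\em Exotic aspherical 4-manifolds}, arXiv:2411.19400.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, {\em Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991), 347--388.

\bibitem{DJL} M. W. Davis, T. Januszkiewicz and J.-F. Lafont, {\em 4-dimensional locally CAT(0)-manifolds with no Riemannian smoothings}, Duke Math. J. 161 (2012), 1--28.

\bibitem{DM} M. W. Davis and J. Meier, {\em The topology at infinity of Coxeter groups and buildings}, Comment. Math. Helv. 77 (2002), 746--766.

\bibitem{EK} K. Eda and K. Kawamura, {\em The fundamental groups of one-dimensional spaces}, Topology Appl. 87 (1998), 163--172.

\bibitem{FG} H. Fischer and C. R. Guilbault, {\em On the fundamental groups of trees of manifolds}, Pacific J. Math. 221 (2005), 49--79.

\bibitem{FZ} H. Fischer and A. Zastrow, {\em The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

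\bibitem{Fr} M. H. Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{Fu} K. Fujiwara, {\em The second bounded cohomology of an amalgamated free product of groups}, Trans. Amer. Math. Soc. 352 (2000), 1113--1129.

\bibitem{Gr} H. B. Griffiths, {\em The fundamental group of two spaces with a common point}, Quart. J. Math. 5 (1954), 175--190.

\bibitem{Gu} S. Gu, {\em Contractible open manifolds which embed in no compact, locally connected and locally 1-connected metric space}, Algebr. Geom. Topol. 21 (2021), 1327--1350.

\bibitem{Hi} G. Higman, {\em Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem{KM} J. M. Kister and D. R. McMillan, Jr., {\em Locally Euclidean factors of $E^4$ which cannot be imbedded in $E^3$}, Ann. of Math. 76 (1962), 541--546.

\bibitem{Os} D. V. Osin, {\em Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

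\bibitem{PS} P. Przytycki and J. \'{S}wi\k{a}tkowski, {\em Flag-no-square triangulations and Gromov boundaries in dimension 3}, Groups Geom. Dyn. 3 (2009), 453--468.

\bibitem{Sw} G. A. Swarup, {\em On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98--100.

\end{thebibliography}

\end{document}
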